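\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cost}{\operatorname{C}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\gl}{\lambda}

\title{A short proof for Talagrand's problem on pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talagrand's conjecture that the expectation threshold and the fractional expectation threshold agree up to a constant factor was proved by Frankston, Kahn and Park for fractional covers supported on pairs. Their theorem says that, in an edge-weighted graph, the vertex sets inducing a large constant times the weight expected of a $p$-random set form a $p$-small family. The later proofs, including the recent ones of the whole conjecture, rest on arguments developed for selector processes. We give a direct and self-contained proof of the theorem for pairs, about a page long. It consists of a greedy deletion of vertices of low degree and one first moment calculation.
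\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $V$ be a finite set. For $p\in[0,1]$, let $V_p$ be the random subset of $V$ that includes each element independently with probability $p$, and let $\mu_p$ be its law. A family $\cG\sub 2^V$ \emph{covers} $\cF\sub 2^V$ if every member of $\cF$ has a subset in $\cG$, and the \emph{cost} of $\cG$ is
\[
\cost(\cG)=\sum_{S\in\cG}p^{|S|}.
\]
Following Talagrand~\cite{Talagrand}, call $\cF$ \emph{$p$-small} if it has a cover of cost at most $1/2$, and \emph{weakly $p$-small} if some $\gl:2^V\to\RR^+:=[0,\infty)$ satisfies
\begin{equation}\label{weak}
\sum_{S\sub F}\gl_S\ge 1\quad\text{for all }F\in\cF,
\qquad\text{and}\qquad
\sum_S\gl_Sp^{|S|}\le 1/2.
\end{equation}

For an increasing family $\cF\ne\emptyset,2^V$, the largest values of $p$ with these two properties are the \emph{expectation threshold} $q(\cF)$ and the \emph{fractional expectation threshold} $q_f(\cF)$. They satisfy $q(\cF)\le q_f(\cF)\le p_c(\cF)$, where $p_c(\cF)$ is the $p$ at which $\mu_p(\cF)=1/2$. Both lower bounds on $p_c$ are correct to within a logarithmic factor. This was shown for $q_f$ in~\cite{FKNP}, and for $q$, as conjectured by Kahn and Kalai~\cite{KK}, in~\cite{PPKK}. Talagrand~\cite[Conjecture~6.3]{Talagrand} predicted that between $q$ and $q_f$ only a constant is lost.

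\begin{conjecture}\label{Conj}
For some absolute constant $L$, every weakly $p$-small family is $(p/L)$-small.
\end{conjecture}

He settled the case in which $\gl$ is supported on singletons and proposed two further tests. One, on cliques, was handled by DeMarco and Kahn~\cite{DK}. The other, in which $\gl$ is supported on pairs, is our subject. Here we regard $\gl$ as a weighting of the edges of a graph $G$, and write $\gl(H)$ for the total weight of a subgraph $H$, and $G[U]$ for the subgraph induced by $U$.

\begin{theorem}[Frankston, Kahn and Park {\cite[Theorem~1.6]{FKP}}]\label{MT}
There is an absolute constant $J$ with the following property. If $G=(V,E)$ is a graph, $p\in(0,1]$, and $\gl:E\to\RR^+$ is not identically zero, then
\begin{equation}\label{family}
\cU=\{U\sub V:\gl(G[U])\ge J^2\gl(G)p^2\}
\end{equation}
is $p$-small.
\end{theorem}

\noindent
(When $\gl(G)p=0$ we have $\cU=2^V$, a degenerate case that any version of the statement must exclude.) If $\gl$ is supported on pairs and satisfies \eqref{weak} with $Jp$ in place of $p$, then $\cF\sub\cU$, so the theorem gives Conjecture~\ref{Conj} for pairs.

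The proof in~\cite{FKP} splits the edges into dyadic weight classes, covers the sets that are dense in a given class by star forests, and then balances the costs of the different classes. Fischer and Person~\cite{FP1} extended the result to nearly linear uniform hypergraphs. Dubroff, Kahn and Park~\cite{DKP} treated every $\gl$ supported on sets of bounded size. Their argument is a short deduction from a strengthening, essentially due to Bednorz, Martynek and Meller~\cite{BMM}, of the selector process theorem of Park and Pham~\cite{PPS}. Pham~\cite{Pham} independently obtained such a result, with a better dependence on the size, from a sharp selector theorem. Finally, OpenAI~\cite{OAI} proved Conjecture~\ref{Conj} in full, and Fischer and Person~\cite{FP2} simplified that proof and reduced the constant to $34$.

The arguments descending from~\cite{PPS} share a delicate step. Each set to be covered is assigned a ``fragment,'' minimal subject to a condition for which some other member of the family may be the witness. The condition must be designed so that a witness can be recovered when the fragments are counted; this is done by truncating weights in~\cite{BMM,OAI} and by charging against allowances in~\cite{FP2}. An exchange argument then locates the fragment inside the witness.

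The purpose of this note is to show that for pairs this step can be dropped altogether, as can the weight classes and star forests of~\cite{FKP}. We define a cover directly in terms of degrees, and check that it is a cover by deleting vertices one at a time. The only outside fact used is Markov's inequality. The proof gives $J=91$, and it is the proof, not the statement, that we offer as new. It extends to supports of bounded size but does not give all of Conjecture~\ref{Conj}.

Several ingredients are borrowed. Building the cover from a random set $W$, and counting its members $T$ by first specifying $W\cup T$, is the method of Park and Pham~\cite{PPKK,PPS}, which has its roots in~\cite{ALWZ,FKNP}. Looking for $T$ among the first few elements of a ranking is already the idea of the singleton case (see~\cite[Proposition~2.1]{FKP}), and it recurs in~\cite{BMM,FP2}. Weighted degrees are the vertex weights used in~\cite{DKP,FP2}. From~\cite{FP2} we also take the device of letting the small probability of $W\cup T$ pay for the cover. What we add is to rank the vertices by their degrees \emph{in $W\cup T$ itself}. No witness is then needed, and the familiar procedure of repeatedly removing a vertex of small degree finds $T$.

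Section~\ref{Orientation} sets up notation and states the deletion lemma (Lemma~\ref{Peel}). Theorem~\ref{MT} is derived from it in Section~\ref{Main}, and the lemma is proved in Section~\ref{Deletion}.

\section{Orientation}\label{Orientation}

\noindent\textit{Singletons.}
As motivation only, recall that when the weights are on vertices, a suitable cover consists, for each $t\ge1$, of all $t$-subsets of the $t\lceil 1/(Jp)\rceil$ heaviest vertices. For edge weights one would like to rank vertices by degree. But degrees in $G$ may say little about which sets induce large weight (think of a perfect matching), while degrees in $G[U]$ depend on the very set we are trying to cover. The ranking below depends only on a set $Z$, which in the cost calculation will be treated as a random set.

\medskip
\noindent\textit{Pairs.}
Fix $G$ and $\gl$. For $Z\sub V$, abbreviate $\gl[Z]=\gl(G[Z])$, and for $v\in V$ let $d_Z(v)$ be the total weight of the edges of $G[Z]$ that contain $v$ (so $d_Z(v)=0$ if $v\notin Z$). Let
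\[
\Delta_1(Z)\ge\Delta_2(Z)\ge\cdots
\]
be the numbers $d_Z(v)$, $v\in V$, in nonincreasing order, followed by zeros.

Say that $T\sub Z$ is \emph{prominent in $Z$} if
\begin{equation}\label{prominent}
d_Z(v)>\Delta_{4|T|}(Z)\quad\text{for every }v\in T.
\end{equation}
In particular, the empty set is prominent in every $Z$. For $t\ge1$, fewer than $4t$ vertices have $d_Z(v)>\Delta_{4t}(Z)$, and these form a set with fewer than $2^{4t}$ subsets. Hence, for every $Z$ and every $t\ge0$,
\begin{equation}\label{few}
\text{at most $16^t$ sets of size $t$ are prominent in $Z$.}
\end{equation}

So prominent sets are scarce. The next statement says that we can nevertheless always reach one, at the price of half the weight.

\begin{lemma}\label{Peel}
Whenever $W\sub Y\sub V$, there is a $Z$ with $W\sub Z\sub Y$ such that $Z\sm W$ is prominent in $Z$ and $\gl[Z]\ge\gl[Y]/2$.
\end{lemma}

\section{Proof of Theorem~\ref{MT}}\label{Main}

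Taking Lemma~\ref{Peel} for granted, we prove a quantitative statement that gives Theorem~\ref{MT} with $J=91$.

\begin{theorem}\label{MTq}
For $G,p,\gl$ as in Theorem~\ref{MT} and any $J\ge64$, the family $\cU$ in \eqref{family} has a cover of cost at most $(64/J)^2$.
\end{theorem}

\noindent
(The order $J^{-2}$ is optimal, as is shown by a single edge with $p=1/J$. The corresponding bound in~\cite[Theorem~3.1]{FKP} is $O(1/J)$; the order $J^{-2}$ also follows from~\cite[Theorem~1.2]{FP2}.)

\begin{proof}
If $Jp>1$ then $\cU$ is empty. So assume $Jp\le1$, and put $\rho=32p\in(0,1/2]$. Let
\[
\cH=\{Z\sub V:\gl[Z]\ge J^2\gl(G)p^2/2\},
\]
and for $W\sub V$ define
\[
\cG_W=\{T\sub V\sm W:\ W\cup T\in\cH\text{ and $T$ is prominent in }W\cup T\}.
\]
Some $W$ has $\cost(\cG_W)\le\E\,\cost(\cG_{V_\rho})$, so two claims finish the proof.

\begin{claim}\label{Covers}
For every $W\sub V$, the family $\cG_W$ covers $\cU$.
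\end{claim}

\begin{claim}\label{Cheap}
$\E\,\cost(\cG_{V_\rho})\le(64/J)^2$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{Covers}.}
Given $U\in\cU$, let $Z$ be supplied by Lemma~\ref{Peel} for $Y=W\cup U$. Then $\gl[Z]\ge\gl[Y]/2\ge\gl[U]/2$, so $Z\in\cH$. Thus $Z\sm W$ belongs to $\cG_W$, and it is a subset of $U$.

\medskip
\noindent\emph{Proof of Claim~\ref{Cheap}.}
We sum over the pairs $(W,T)$ with $T\in\cG_W$ by first choosing $Z=W\cup T$ and then $T$. For $T\sub Z$ we have $\mu_\rho(Z\sm T)\le\rho^{-|T|}\mu_\rho(Z)$. Together with \eqref{few} and $p/\rho=1/32$, this gives
\[
\E\,\cost(\cG_{V_\rho})
=\sum_{Z\in\cH}\ \sum_{\substack{T\text{ prominent}\\ \text{in }Z}}\mu_\rho(Z\sm T)\,p^{|T|}
\le\sum_{Z\in\cH}\mu_\rho(Z)\sum_{t\ge0}\frac{16^t}{32^t}
=2\mu_\rho(\cH).
\]
Since $\E\,\gl[V_\rho]=\gl(G)\rho^2$, Markov's inequality yields
\[
2\mu_\rho(\cH)\le\frac{2\gl(G)\rho^2}{J^2\gl(G)p^2/2}=(64/J)^2.\qedhere
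\]
\end{proof}

\section{Proof of Lemma~\ref{Peel}}\label{Deletion}

\begin{proof}
If $Z\sub Y$ then $d_Z(v)\le d_Y(v)$ for all $v$, and therefore $\Delta_i(Z)\le\Delta_i(Y)$ for all $i$.

Start with $Z=Y$. As long as $Z\sm W$ is not prominent in $Z$, there is a vertex $v\in Z\sm W$ with
\[
d_Z(v)\le\Delta_{4t}(Z)\le\Delta_{4t}(Y),\qquad\text{where }t=|Z\sm W|.
\]
Delete such a $v$ from $Z$. This lowers $\gl[Z]$ by $d_Z(v)$ and lowers $t$ by one. The process stops, at the latest when $Z=W$, and when it does, $Z\sm W$ is prominent in $Z$. Each $t\ge1$ occurs at most once, so the final $Z$ satisfies
\[
\gl[Y]-\gl[Z]\le\sum_{t\ge1}\Delta_{4t}(Y)\le\frac14\sum_{i\ge1}\Delta_i(Y)=\frac{\gl[Y]}2.
\]
Here the second inequality holds because $\Delta_{4t}$ is the smallest of $\Delta_{4t-3},\dots,\Delta_{4t}$, and the equality because the degrees count each edge twice.
\end{proof}

\medskip
\noindent\textit{Larger sets.}
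The same proof recovers the theorem of~\cite{DKP}. Suppose $p>0$ and $\gl\not\equiv0$ is supported on nonempty sets of size at most $r$, and put
\[
\gl[Z]=\sum_{S\sub Z}\gl_S,\qquad d_Z(v)=\sum_{S:\,v\in S\sub Z}\gl_S.
\]
Now $\sum_i\Delta_i(Y)\le r\gl[Y]$, so Lemma~\ref{Peel} holds once $4|T|$ is replaced by $2r|T|$ in \eqref{prominent}. The bound in \eqref{few} becomes $\binom{2rt}{t}\le(2er)^t$.

Let $J=32er$ and $\theta=\sum_S\gl_S(Jp)^{|S|}$. The family $\{U:\gl[U]\ge\theta\}$ is empty if $Jp>1$. Otherwise repeat Section~\ref{Main} with $\rho=4erp$ and $\cH=\{Z:\gl[Z]\ge\theta/2\}$. Since $\E\,\gl[V_\rho]\le\theta/8$, we obtain a cover of cost at most $2\mu_\rho(\cH)\le1/2$, so the family is $p$-small.

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{BMM}
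W.~Bednorz, R.~Martynek and R.~Meller, \emph{The suprema of selector processes with the application to positive infinitely divisible processes}, arXiv:2212.14636.

\bibitem{DK}
B.~DeMarco and J.~Kahn, \emph{Note on a problem of M.~Talagrand}, Random Structures Algorithms \textbf{47} (2015), 663--668.

\bibitem{DKP}
Q.~Dubroff, J.~Kahn and J.~Park, \emph{Note on a conjecture of Talagrand: expectation thresholds vs.\ fractional expectation thresholds}, arXiv:2412.00917.

\bibitem{FP1}
T.~Fischer and Y.~Person, \emph{Some results on fractional vs.\ expectation thresholds}, Electron. J. Combin. \textbf{32} (2025), no.~3, Paper P3.39.

\bibitem{FP2}
T.~Fischer and Y.~Person, \emph{Fractional vs.\ expectation thresholds: an exposition of a variation of OpenAI's proof of Talagrand's conjecture}, arXiv:2612.46441.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

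\bibitem{FKP}
K.~Frankston, J.~Kahn and J.~Park, \emph{On a problem of M.~Talagrand}, Random Structures Algorithms \textbf{61} (2022), 710--723. Statement numbers refer to arXiv:2105.10905.

\bibitem{KK}
J.~Kahn and G.~Kalai, \emph{Thresholds and expectation thresholds}, Combin. Probab. Comput. \textbf{16} (2007), 495--502.

\bibitem{OAI}
OpenAI, \emph{Integral and fractional expectation thresholds are equivalent}, preprint dated September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{PPKK}
J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{PPS}
J.~Park and H.~T.~Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. \textbf{199} (2024), 1293--1321.

\bibitem{Pham}
H.~T.~Pham, \emph{A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration}, arXiv:2412.03540.

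\bibitem{Talagrand}
M.~Talagrand, \emph{Are many small sets explicitly small?}, Proceedings of the 42nd ACM Symposium on Theory of Computing (STOC 2010), 13--36.

\end{thebibliography}

\end{document}
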